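# The Fourier Entropy of Polynomial Threshold Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Fourier entropy–influence conjecture for Boolean functions of $n$ variables given by the sign of a polynomial of degree $d$. The case $d=1$ was settled recently. For every $d$, we prove the conjecture, with a constant depending only on $d$, when the polynomial is monotone and either submodular or supermodular. For an arbitrary polynomial we prove it up to a factor of order $\log\log n$, where earlier bounds lose a factor $\log n$. The main tool is a bound on the entropy of the dominant coordinate of a polynomial map.

## 1 Introduction

Many binary decisions are made by comparing a score with a threshold. In weighted majority voting, the score is a sum of individual weights. In other settings the inputs interact. A coalition may be valued for the tasks its members jointly cover, and a graph may be accepted when it contains enough triangles. The score is then a polynomial of low degree, and the decision rule is a *polynomial threshold function*.

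The *total influence* $I(f)$ of a rule $f$ is the expected number of pivotal voters when votes are independent and uniform. Its *Fourier entropy* $H(f)$ measures how widely its Fourier expansion is spread. Friedgut and Kalai (1996) conjectured that
$$H(f)\le C\,I(f)$$
for every Boolean function, with an absolute constant $C$. The conjecture is open. Shmalo (2026) proved it for weighted majority rules. This paper treats scores of higher degree.

Our first result covers every polynomial threshold function of degree $d$. It implies that $H(f)\le C_d\,I(f)\log\log n$ for $n\ge3$ (Theorem 1). No condition is placed on the coefficients, and the rule may be arbitrarily biased. To our knowledge, the best earlier bounds in terms of influence for this class were those valid for all Boolean functions. They lose a factor $\log n$ even for simple majority.

Our second result settles the conjecture in each fixed degree for scores that are monotone and either submodular or supermodular: for these rules, $H(f)\le C_d\,I(f)$ (Theorem 2). The class includes thresholds of subgraph counts, of coverage functions of bounded frequency, and of all polynomials with nonnegative coefficients in $0/1$ variables. For arbitrary polynomials we fall short of the conjecture, since we do not remove the factor $\log\log n$.

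Both results rest on a *selection lemma* (Lemma 4). Suppose that a random index points to a dominant coordinate of a polynomial map of degree $\Delta$, evaluated at a random input. Then the entropy of the index is of order $\Delta$, up to a factor that grows only logarithmically with the entropy missing from the input. We construct an input at which a random Fourier character of $f$ is such an index.

### 1.1 Literature Review

The conjecture has been proved for symmetric functions and read-once decision trees (O'Donnell, Wright and Zhou, 2011), for read-once formulas (O'Donnell and Tan, 2013), and for decision trees of bounded read (Wan, Wright and Wu, 2014). The last paper treats Fourier entropy as a coding problem, as we do. Paraashar and Saurabh (2026) bound it in terms of approximate spectral norm and randomized query complexity.

Chakraborty et al. (2016) bound the entropy of linear and polynomial threshold functions in terms of $n$. Chakraborty et al. (2018) prove the conjecture for random linear threshold functions. The closest work to ours is Shmalo (2026). It proves the conjecture for all rules whose voters can be totally ordered by desirability, and obtains the constant $O(1+\log m)$ for Boolean combinations of $m$ such rules. Such an order need not exist in degree two (Example 2).

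For arbitrary Boolean functions, Kelman et al. (2020) prove
$$H(f)\le C\sum_T\hat f(T)^2\,|T|\log(1+|T|).$$
Theorem 1 replaces the logarithm here by a double logarithm. Han (2025) proves a bound in which each individual influence is multiplied by the logarithm of its reciprocal.

Several of our ingredients have earlier sources. Repeated random partitioning of the variables comes from Bourgain and Kalai (1997) and Kelman et al. (2020). Our use of the log-Sobolev inequality is an entropy version of their hypercontractive step. The selection lemma uses the random subcubes of Peres (2004). We analyze them by a second moment and hypercontractivity, as in Amireddy et al. (2024). Counting patterns through the dimension of a space of products of polynomials is an idea of Rónyai, Babai and Ganapathy (2001). Lovett, Wu and Zhang (2020) prove a count of similar form for decision lists.

## 2 The Model

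We introduce threshold rules (Section 2.1), and then entropy and influence (Section 2.2). Section 2.3 constructs the random input used in both proofs. Logarithms are natural unless a base is shown, and $C$ denotes absolute constants.

### 2.1 Threshold Rules

The voters are $[n]=\{1,\dots,n\}$, and a *rule* is a function $f:\{-1,1\}^n\to\{-1,1\}$. For a real function $g$ on the cube, let
$$\partial_i g(x)=\tfrac12\big(g(x^{i\to1})-g(x^{i\to-1})\big).$$

**Assumption 1.** $f=\operatorname{sgn}p$, where $p$ is a multilinear polynomial of degree at most $d$, with $d\ge1$, that has no zero on the cube.

Excluding zeros loses nothing, since a small constant can be added to $p$. The next assumption is used only in Section 4.

**Assumption 2.** Every $\partial_jp$ is nonnegative on the cube. Moreover, either every $\partial_jp$ is nondecreasing ($p$ is *supermodular*) or every $\partial_jp$ is nonincreasing ($p$ is *submodular*).

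**Examples of scores.** Put $a_i=(1+x_i)/2$, and let $c_T\ge0$ for $|T|\le d$. The following scores satisfy Assumption 2.

(i) *Weighted majority:* $\sum_i c_ia_i-\theta$.

(ii) *Counts:* $\sum_Tc_T\prod_{i\in T}a_i-\theta$. The number of copies of a fixed graph with $d$ edges is of this form.

(iii) *Coverage:* $\sum_Tc_T\big(1-\prod_{i\in T}(1-a_i)\big)-\theta$.

### 2.2 Entropy and Influence

Write $g=\sum_T\hat g(T)\chi_T$, where $\chi_T(x)=\prod_{i\in T}x_i$, and abbreviate $\hat g(\{i\})$ to $\hat g(i)$. Norms are taken under the uniform measure $\mu$.

The *spectral sample* of $f$ is the random set $S\subseteq[n]$ with $\mathbb P\{S=T\}=\hat f(T)^2$. We define
$$H(f)=H(S),\qquad I_i(f)=\mathbb P\{i\in S\}=\|\partial_if\|_2^2,\qquad I(f)=\sum_iI_i(f)=\mathbb E|S|,$$
where $H(S)$ is Shannon entropy. We often write $I$ for $I(f)$.

For a random $X\in\{-1,1\}^N$ and a discrete random variable $U$, the *deficiency* of $X$ given $U$ is
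$$D(X\mid U)=N\log2-H(X\mid U).$$
It equals the average relative entropy of the conditional law of $X$ with respect to $\mu$.

### 2.3 Nested Restrictions

Give each voter an independent, uniformly random, infinite binary string. We call this assignment the *tree*. Almost surely the strings are distinct, and we consider only such trees. For a finite binary word $v$, let $B_v$ be the set of voters whose string begins with $v$. The two one-letter extensions of $v$ are its *children*.

The symbols $\mathbb P$, $\mathbb E$, $H$ and $D$ refer to a fixed tree. The average over trees is written $\mathbb E_{\rm tree}$. The law of $S$ does not depend on the tree.

For an assignment $y$ to the voters outside a set $B$, let $f_y$ and $p_y$ be the restrictions of $f$ and $p$ to $B$. We construct, for each word $v$, a random assignment $Y_v$ to the voters outside $B_v$.

First draw $S$. At the root, $Y_v$ is the empty assignment. We then proceed level by level. Let $c$ be a child of $v$, and let $c'$ be the other child. Draw $Z_c\in\{-1,1\}^{B_{c'}}$ with probability proportional to
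$$z\longmapsto\widehat{f_{(Y_v,z)}}(S\cap B_c)^2,\tag{1}$$
and put $Y_c=(Y_v,Z_c)$. The draws at one level are conditionally independent, given $S$ and the earlier levels. Lemma 1 shows that (1) can be normalized almost surely.

Let $X_t$ be the collection of all $Z_c$ with $1\le|c|\le t$. Each level contributes $n$ bits, so $X_t\in\{-1,1\}^{tn}$. Note that $Y_v$ is a subvector of $X_{|v|}$.

**Definition 1.** Put $\eta=2^{-8}e^{-4d}$. A word $v$ is *settled* if, for some $i$,
$$S\cap B_v=\{i\}\quad\text{and}\quad\widehat{f_{Y_v}}(i)^2\ge1-\eta.$$
It is *open* if $S\cap B_v\neq\emptyset$ and it is not settled.

If $i\in S$ and $B_v=\{i\}$, then $f_{Y_v}=\pm x_i$ almost surely, so $v$ is settled. Hence the string of each $i\in S$ has a shortest settled prefix. We call it $v(i)$ and write $h(i)=|v(i)|$. Let $\Lambda=\{v(i):i\in S\}$, and let $\mathcal N$ be the number of open words.

**Remark 1.** *Copies of the votes.* The vector $X_t$ holds $t$ copies of each vote, one per level, and these copies need not agree. Two words use the same copies down to their longest common prefix. This sharing is what keeps the deficiency of $X_t$ linear in $t$.

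## 3 The Entropy Bound

### 3.1 The Main Result

**Theorem 1.** *Under Assumption 1,*
$$H(f)\le19d\sum_{T\neq\emptyset}\hat f(T)^2\,|T|\log\big(4+\log_2|T|\big)+Cde^{4d}\,I(f).$$
*In particular, $H(f)\le\big(19d\log(4+\log_2n)+Cde^{4d}\big)I(f)$.*

The proof needs three lemmas. The first describes the construction of Section 2.3.

**Lemma 1.** *(Nested restrictions) The construction is well defined, and the following hold.*

(i) *For every tree and word $v$, $\ \mathbb P\{Y_v=y,\ S\cap B_v=T\}=2^{-(n-|B_v|)}\,\widehat{f_y}(T)^2$.*

(ii) *For every tree and $t\ge0$, $\ D(X_t\mid S)\le2tI$.*

(iii) *Both $\mathbb E_{\rm tree}\mathbb E\,\mathcal N$ and $\mathbb E_{\rm tree}H(\Lambda)$ are at most $Ce^{4d}I$.*

For $j\in B_v$, let
$$L_{v,j}=\widehat{p_{Y_v}}(j).$$
This is the average of $\partial_jp$ over all extensions of $Y_v$. It is a polynomial of degree less than $d$ in $X_{|v|}$.

**Lemma 2.** *(Dominance) Under Assumption 1, for each $i\in S$ and $v=v(i)$,*
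$$L_{v,i}^2\ \ge\ \tfrac14e^{-2d}\sum_{j\in B_v}L_{v,j}^2\ >\ 0.$$

The third lemma converts this kind of dominance into an entropy bound.

**Definition 2.** Fix a tree and $\gamma\in(0,1]$. A *$\gamma$-certificate* consists of:

- fixed polynomials $W_{v,t,j}$ of degree at most $d$ in $X_t$, for all words $v$, $0\le t\le|v|$ and $j\in B_v$;
- random integers $r(i)\in\{0,\dots,h(i)\}$, for $i\in S$.

We require that almost surely, for every $i\in S$,
$$W_{v(i),r(i),i}^2\ \ge\ \gamma\sum_{j\in B_{v(i)}}W_{v(i),r(i),j}^2\ >\ 0.\tag{2}$$
The *cost* of the certificate is $R=\mathbb E\sum_{i\in S}\log(1+r(i))$.

**Lemma 3.** *(Coding bound) For every tree and every $\gamma$-certificate of cost $R$,*
$$H(f)\le5H(\Lambda)+\big(12d+\log(1/\gamma)\big)I+19d\,R.$$

Lemmas 1 and 2 are proved in the Appendix, and Lemma 3 in Section 3.2.

*Proof of Theorem 1.* Take $r(i)=h(i)$ and $W_{v,|v|,j}=L_{v,j}$, and let the other polynomials be zero. By Lemma 2, this is a certificate with $\gamma=e^{-2d}/4$. We bound its average cost.

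For $i\in S$, let $h_0(i)$ be the length of the shortest word $v$ with $S\cap B_v=\{i\}$. The prefixes of the string of $i$ with lengths $h_0(i),\dots,h(i)-1$ are open. Distinct elements of $S$ give distinct words in this way. Therefore
$$\sum_{i\in S}\log(1+h(i))\le\sum_{i\in S}\log(1+h_0(i))+\mathcal N.$$

Fix $S$ and $i\in S$. Two strings share their first $t$ letters with probability $2^{-t}$, so
$$\mathbb E_{\rm tree}\,h_0(i)\le\sum_{t\ge0}\min\{1,|S|2^{-t}\}\le3+\log_2|S|.$$
Jensen's inequality and Lemma 1(iii) now give
$$\mathbb E_{\rm tree}R\le\sum_{T\ne\emptyset}\hat f(T)^2\,|T|\log(4+\log_2|T|)+Ce^{4d}I.$$
The theorem follows by averaging Lemma 3 over trees and using Lemma 1(iii) once more. ∎

### 3.2 A selection lemma behind the coding bound

**Lemma 4.** *(Selection lemma) Let $(F_a)_{a\in\mathcal A}$ be a finite family of real polynomials on $\{-1,1\}^N$ of degree at most $\Delta$, where $\Delta$ is a positive integer. Let $\gamma\in(0,1]$. Suppose that $s\in\mathcal A$ and $X\in\{-1,1\}^N$ are jointly distributed and satisfy*
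$$F_s(X)^2\ge\gamma\sum_{a\in\mathcal A}F_a(X)^2>0$$
*almost surely. Then*
$$H(s)\le\log\frac1\gamma+5\Delta+3\Delta\log\Big(1+\frac{D(X\mid s)}{\Delta}\Big).$$

The proof is given in the Appendix. The bound depends on neither $N$ nor $|\mathcal A|$, and it places no restriction on the size of the coefficients.

*Proof of Lemma 3.* Let $\Sigma=\{(v(i),r(i)):i\in S\}$. Given $\Lambda$, apply Gibbs' inequality to the labels, with the reference law $1/((r+1)(r+2))$ on $r\ge0$. This gives
$$H(\Sigma)\le H(\Lambda)+I\log2+2R.\tag{3}$$
Put $S^t=\{i\in S:r(i)=t\}$. These sets partition $S$, so
$$H(S)\le H(\Sigma)+\sum_{t\ge0}H(S^t\mid\Sigma).\tag{4}$$

Fix $t$ and condition on $\Sigma=\sigma$. Let $v_1,\dots,v_k$ be the words that have label $t$ in $\sigma$. Then $S^t$ consists of one voter from each of the disjoint sets $B_{v_1},\dots,B_{v_k}$. For $(j_1,\dots,j_k)\in B_{v_1}\times\dots\times B_{v_k}$, define
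$$F_{(j_1,\dots,j_k)}=\prod_{l=1}^kW_{v_l,t,j_l}.$$
These polynomials have degree at most $dk$ in $X_t$. The sum of their squares is $\prod_l\sum_jW_{v_l,t,j}^2$. By (2), when $k\ge1$, Lemma 4 applies with $\Delta=dk$ and with $\gamma^k$ in place of $\gamma$.

Let $\kappa_t(\sigma)$ be the deficiency of $X_t$ given $S^t$, under the conditioning $\Sigma=\sigma$. For $u>0$, $\kappa\ge0$ and $\lambda\ge1$, we have
$$u\log(1+\kappa/u)\le u\log\lambda+\kappa/\lambda.$$
Taking $\lambda=(1+t)^3$, we obtain
$$H(S^t\mid\Sigma=\sigma)\le k\Big(\log\frac1\gamma+5d+9d\log(1+t)\Big)+\frac{3\kappa_t(\sigma)}{(1+t)^3}.\tag{5}$$
This also holds when $k=0$.

The set $S^t$ is determined by $(S,\Sigma)$. Lemma 1(ii) therefore gives
$$\mathbb E\,\kappa_t(\Sigma)=D(X_t\mid S^t,\Sigma)\le D(X_t\mid S,\Sigma)\le2tI+H(\Sigma).$$
We have $\sum_{t\ge0}6t/(1+t)^3<3$ and $\sum_{t\ge0}3/(1+t)^3<4$. Averaging (5) over $\sigma$ and substituting in (4) yields
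$$H(S)\le5H(\Sigma)+\big(\log(1/\gamma)+5d+3\big)I+9dR.$$
Combining this with (3) proves the lemma. ∎

The double logarithm in Theorem 1 has a simple source. About $\log_2|S|$ levels are needed to separate the elements of $S$, and each level adds at most $2I$ to the deficiency. The selection lemma charges only the logarithm of this number of levels.

**Example 1.** The logarithm in Lemma 4 cannot be dropped. Let $F_a(x)=1+x_a$ for $a\in[N]$. Let $s$ be uniform on $[N]$, and let $X$ have its only $+1$ in position $s$. Then $\gamma=\Delta=1$ and $D(X\mid s)=N\log2$, while $H(s)=\log N$. ∎

## 4 Submodular and Supermodular Scores

The cost of a certificate depends on how many levels are needed to see that a voter dominates. Under Assumption 2, a bounded number of levels suffices on average.

**Theorem 2.** *Under Assumptions 1 and 2, $\ H(f)\le Ce^{4d}\,I(f)$.*

For each voter $i$, let $\xi^i$ be the assignment $Y_w$ for a word $w$ with $B_w=\{i\}$. It is the same for all such words, and it assigns a vote to everyone except $i$. By Lemma 1(i), for every tree,
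$$\mathbb P\{i\in S,\ \xi^i=y\}=2^{-(n-1)}\,\partial_if(y)^2.\tag{6}$$

We need one further lemma, which is proved in the Appendix.

**Lemma 5.** *(Votes below a settled word) Fix a tree. Condition on a value of $(S,X_{|v|})$ for which $v$ is settled and $S\cap B_v=\{i\}$. Then the law of the restriction of $\xi^i$ to $B_v\setminus\{i\}$ is within total variation distance $e^{-2d}/8$ of the uniform law.*

*Proof of Theorem 2.* Let $\omega=-1$ if $p$ is supermodular, and $\omega=+1$ otherwise. Write $x^B$ for $x$ with all coordinates in $B$ replaced by $\omega$. Assumption 2 gives
$$0\le\partial_jp(x^B)\le\partial_jp(x)\qquad\text{for all }j,\ x,\ B.\tag{7}$$

**Step 1.** *The certificate.* Put $W_{v,|v|,j}=L_{v,j}$. For $t<|v|$, let $u$ be the prefix of $v$ of length $t$, and put
$$W_{v,t,j}=\partial_jp(Y_u,\omega,\dots,\omega).$$
This is a polynomial of degree less than $d$ in $X_t$. It equals $\partial_jp(x^{B_u})$ for every $x$ extending $Y_v$. Averaging (7) over such $x$ gives $0\le W_{v,t,j}\le L_{v,j}$.

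For $i\in S$, let $r(i)$ be the least $t\le h(i)$ such that
$$W_{v(i),t,i}\ge\tfrac14L_{v(i),i}.$$
Such a $t$ exists, since $t=h(i)$ qualifies. By Lemma 2, we have a certificate with $\gamma=e^{-2d}/64$.

Let $B^t(i)$ be the set $B_u$ with $|u|=t$ that contains $i$. Define the event
$$E_{i,t}=\Big\{i\in S\ \text{ and }\ \partial_ip(\xi^i)>2\,\partial_ip\big((\xi^i)^{B^t(i)}\big)\Big\}.$$
This makes sense because $\partial_ip$ does not depend on $x_i$.

**Step 2.** *We have $\mathbb E_{\rm tree}\mathbb P(E_{i,t})\le2d^2\,2^{-t}I_i(f)$.*

Fix $y$ with $\partial_if(y)\ne0$, and put $a=\partial_ip(y)>0$. Let $B$ contain each voter other than $i$ independently with probability $\delta$. Let $\varphi(\delta)$ be the mean of $\partial_ip(y^B)$.

Then $\varphi$ is a polynomial of degree at most $d$. By (7), $0\le\varphi\le a=\varphi(0)$ on $[0,1]$. Markov's polynomial inequality (Appendix A1(e)) gives $|\varphi'|\le d^2a$ on this interval. Hence the nonnegative variable $a-\partial_ip(y^B)$ has mean at most $d^2\delta a$. It therefore exceeds $a/2$ with probability at most $2d^2\delta$.

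For a random tree, $B^t(i)\setminus\{i\}$ has the law of $B$ with $\delta=2^{-t}$. The weights in (6) do not depend on the tree and sum to $I_i(f)$. Summing over $y$ proves the step.

**Step 3.** *For every tree, $\mathbb P\{i\in S,\ r(i)>t\}\le8e^{2d}\,\mathbb P(E_{i,t})$.*

For each $h$, the event $\{i\in S,\ h(i)=h,\ r(i)>t\}$ is determined by $(S,X_h)$. Condition on a value of $(S,X_h)$ in this event, and put $v=v(i)$. Then $t<h$ and $W_{v,t,i}<L_{v,i}/4$.

The polynomial $Q=\partial_ip(Y_v,\cdot)$ is nonnegative and has mean $L_{v,i}>0$. The Paley–Zygmund inequality and Appendix A1(c) give
$$\mu\{Q\ge L_{v,i}/2\}\ge\frac{\|Q\|_1^2}{4\|Q\|_2^2}\ge\frac{e^{-2d}}4.$$
By Lemma 5, with conditional probability at least $e^{-2d}/8$,
$$\partial_ip(\xi^i)\ \ge\ \tfrac12L_{v,i}\ >\ 2W_{v,t,i}\ =\ 2\,\partial_ip\big((\xi^i)^{B^t(i)}\big).$$
In that case $E_{i,t}$ occurs. Summing over $h$ and over the conditioning values proves the step.

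**Step 4.** *Conclusion.* Since $\log(1+r)\le r$, Steps 2 and 3 give
$$\mathbb E_{\rm tree}R\le\sum_i\sum_{t\ge0}16d^2e^{2d}\,2^{-t}I_i(f)=32d^2e^{2d}I.$$
Average Lemma 3 over trees, and use Lemma 1(iii) together with $d^3e^{2d}\le Ce^{4d}$. ∎

**Example 2.** Let $n=2m$, and let $\theta$ be an integer with $1\le\theta<m$. Accept when
$$a_1a_2+a_3a_4+\dots+a_{2m-1}a_{2m}\ge\theta.$$
Voters in different pairs are incomparable in desirability, because each is useful only when his partner is present. Theorem 2 applies to this rule. It applies with the same constant when the matching is replaced by any graph with nonnegative edge weights. ∎

## 5 Concluding Remarks

We have proved the entropy–influence inequality, in each fixed degree, for thresholds of monotone submodular and monotone supermodular polynomials. For all other polynomial threshold functions we have proved it up to a factor of order $\log\log n$.

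Removing that factor remains open. When coefficients can cancel, the dominance of a voter may be visible only after most levels have been revealed, and inequality (7) is unavailable. Example 1 shows that the selection lemma itself cannot absorb this loss. We have not optimized the dependence on $d$. Since every Boolean function is a threshold function of degree at most $n$, a constant independent of $d$ for all polynomials would be the full conjecture.

## Appendix

### A1 Standard Inequalities

We use the following results. Items (a)–(c) can be found in O'Donnell (2014, Chapters 9 and 10). Expectations in this subsection are uniform.

(a) *Log-Sobolev inequality* (Gross, 1975). For every real function $G$ on a cube,
$$\operatorname{Ent}(G^2):=\mathbb E[G^2\log G^2]-\mathbb E[G^2]\log\mathbb E[G^2]\le2\sum_U|U|\,\hat G(U)^2.$$

(b) *Small-set expansion.* For a subset $A$ of a cube and $0\le\rho\le1$,
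$$\sum_U\rho^{|U|}\,\widehat{1_A}(U)^2\le\mu(A)^{2/(1+\rho)}.$$

(c) *Comparison of norms.* If $q$ has degree at most $d$, then $\|q\|_2\le e^d\|q\|_1$.

(d) *FKN theorem* (Friedgut, Kalai and Naor, 2002). There is an absolute constant $C_0$ with the following property. For every $\{-1,1\}$-valued $g$, some $g_0$ of the form $\pm1$ or $\pm x_i$ satisfies
$$\mu\{g\ne g_0\}\le C_0\sum_{|U|\ge2}\hat g(U)^2.$$

(e) *Markov's polynomial inequality.* If a polynomial of degree at most $d$ is bounded by $M$ in absolute value on $[-1,1]$, then its derivative is bounded by $d^2M$ there.

### A2 Proof of Lemma 1

*Part (i).* The claim holds at the root. Suppose that it holds at $v$, and let $c,c'$ be the children of $v$. For $T\subseteq B_c$, put
$$G_{y,T}(z)=\widehat{f_{(y,z)}}(T)=\sum_{U\subseteq B_{c'}}\widehat{f_y}(T\cup U)\,\chi_U(z).$$
By the induction hypothesis and Parseval's identity,
$$\mathbb P\{Y_v=y,\ S\cap B_c=T\}=2^{-(n-|B_v|)}\|G_{y,T}\|_2^2.\tag{8}$$
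So the normalizing constant of (1) is almost surely positive. On the event in (8), $Z_c=z$ has probability $2^{-|B_{c'}|}G_{y,T}(z)^2/\|G_{y,T}\|_2^2$. Multiplying by (8) gives the claim at $c$.

*Part (ii).* Condition on $S$ and the earlier levels. On the event in (8), the law of $Z_c$ has relative entropy $\operatorname{Ent}(G_{y,T}^2)/\|G_{y,T}\|_2^2$ with respect to $\mu$. By (8) and A1(a), the mean of this quantity is at most
$$2\cdot2^{-(n-|B_v|)}\sum_y\sum_{T\subseteq B_c}\sum_{U\subseteq B_{c'}}|U|\,\widehat{f_y}(T\cup U)^2=2\,\mathbb E|S\cap B_{c'}|.$$
As $c$ ranges over one level, the sets $B_{c'}$ partition $[n]$. By conditional independence and the chain rule, each level adds at most $2I$ to the deficiency.

*Part (iii).* We use three claims.

**Claim 1.** *For every tree, $\mathbb P\{v\text{ is open}\}\le(1+4C_0/\eta)\,\mathbb P\{|S\cap B_v|\ge2\}$.*

Let $g$ be $\{-1,1\}$-valued, and put $w=\sum_{|U|\ge2}\hat g(U)^2$. By part (i), it suffices to show that
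$$\sum_{i:\ \hat g(i)^2<1-\eta}\hat g(i)^2\le4C_0w/\eta.$$
This is trivial if $4C_0w\ge\eta$. Otherwise, A1(d) gives a Fourier coefficient whose square is at least $1-4C_0w>1-\eta$. That coefficient does not appear in the sum, and all the others have total square at most $4C_0w$.

**Claim 2.** *$\mathbb E_{\rm tree}\sum_v\mathbb P\{|S\cap B_v|\ge2\}\le2I$.*

Fix a nonempty $S$. Call $v$ *splitting* if $S$ meets $B_c$ for both children $c$ of $v$. Every tree has exactly $|S|-1$ splitting words. For a random tree, given that $|S\cap B_v|\ge2$, the word $v$ is splitting with probability at least $1/2$. So the expected number of words with $|S\cap B_v|\ge2$ is at most $2(|S|-1)$.

Claims 1 and 2 give $\mathbb E_{\rm tree}\mathbb E\,\mathcal N\le Ce^{4d}I$. The bound on $H(\Lambda)$ then follows from the last claim.

**Claim 3.** *For every tree, $H(\Lambda)\le4I+3\,\mathbb E\,\mathcal N$.*

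We may assume that $f$ is not constant. Let $\alpha\le1/2$ be the probability of its less likely value. Applying A1(a) to the indicator of that value gives $\alpha\log(1/\alpha)\le I/2$. The probability $\beta=\mathbb P\{S\ne\emptyset\}=4\alpha(1-\alpha)$ lies in $[2\alpha,4\alpha]$. So the indicator of $S\neq\emptyset$ has entropy at most
$$\beta\log(e/\beta)\le4\alpha\log\frac e{2\alpha}\le6\alpha\log\frac1\alpha\le3I.$$

If $S\ne\emptyset$, describe $\Lambda$ as follows. First record whether the root is open or settled. Then explore the tree in breadth-first order, continuing only below open words. For each open word reached, record for each child whether it is open, settled, or neither.

This description is self-delimiting. By Gibbs' inequality it contributes at most $\beta\log2+\mathbb E\,\mathcal N\log9$ to the entropy. Since $\beta\le I$, the claim follows. ∎

### A3 Proof of Lemma 2

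Put $q=p_{Y_v}$ and $g=\operatorname{sgn}q$. Replacing $q$ by $-q$ if necessary, assume that $\hat g(i)>0$. Then $\hat g(i)\ge1-\eta$, so $\mu\{g\ne x_i\}\le\eta/2$.

By the Cauchy–Schwarz inequality and A1(c),
$$\hat q(i)=\|q\|_1-2\big\|q\,1_{\{g\ne x_i\}}\big\|_1\ \ge\ \big(e^{-d}-\sqrt{2\eta}\big)\|q\|_2\ \ge\ \tfrac12e^{-d}\|q\|_2\ >\ 0.$$
Since $\sum_j\hat q(j)^2\le\|q\|_2^2$, the lemma follows. ∎

### A4 Proof of Lemma 4

For $a\in\mathcal A$, let
$$A_a=\Big\{x:F_a(x)^2\ge\gamma\sum_{a'}F_{a'}(x)^2>0\Big\}.$$
We first show that, for every positive integer $m$,
$$\#\{a:\mu(A_a)\ge e^{-m\Delta}\}\le2\gamma^{-1}(e^3m^2)^\Delta.\tag{9}$$

Put $K=m^2\Delta$. Choose $x\in\{-1,1\}^N$ and a map $b:[N]\to[K]$ independently and uniformly. For $z\in\{-1,1\}^K$, define the point $x[z]$ by $x[z]_l=x_lz_{b(l)}$. Let $\mathcal Q$ be the set of these points.

**Step 1.** *The set $\mathcal Q$ meets $A_a$ for at most $\gamma^{-1}(em^2)^\Delta$ indices $a$.*

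The map $z\mapsto(F_a(x[z]))_a\in\mathbb R^{\mathcal A}$ has degree at most $\Delta$. Its values therefore lie in a subspace $E$ with
$$\dim E\le\sum_{j\le\Delta}\binom Kj\le(eK/\Delta)^\Delta=(em^2)^\Delta.$$
Let $\Pi$ be the orthogonal projection onto $E$, and let $e_a$ be the coordinate vectors. If $\mathcal Q$ meets $A_a$, then $E$ contains a unit vector whose $a$-th coordinate has square at least $\gamma$. Hence $|\Pi e_a|^2\ge\gamma$. The step follows from $\sum_a|\Pi e_a|^2=\dim E$.

**Step 2.** *If $\mu(A)\ge e^{-m\Delta}$, then $\mathcal Q$ meets $A$ with probability at least $e^{-2\Delta}/2$.*

Put $\ell=\log(1/\mu(A))$, and let $J$ be the fraction of $z$ with $x[z]\in A$. Then $\mathbb EJ=\mu(A)$.

For fixed $z,z'$, the pairs $(x[z]_l,x[z']_l)$ are independent across $l$. They have uniform marginals and correlation $\rho=\langle z,z'\rangle/K$. By A1(b) and the inequality $2/(1+|\rho|)\ge2-2|\rho|$,
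$$\mathbb P\{x[z]\in A,\ x[z']\in A\}=\sum_U\rho^{|U|}\,\widehat{1_A}(U)^2\le\mu(A)^{2/(1+|\rho|)}\le\mu(A)^2e^{2\ell|\rho|}.$$
Averaging over $z$ and $z'$ gives
$$\mathbb EJ^2\le2\mu(A)^2\cosh(2\ell/K)^K\le2\mu(A)^2e^{2\ell^2/K}\le2\mu(A)^2e^{2\Delta}.$$
The step follows from $\mathbb P\{J>0\}\ge(\mathbb EJ)^2/\mathbb EJ^2$.

Taking expectations in Step 1 and using Step 2 proves (9).

**Step 3.** *The entropy bound.*

Almost surely $X\in A_s$, so $\mathbb E\log(1/\mu(A_s))\le D(X\mid s)$. Define
$$M=1+\big\lfloor\Delta^{-1}\log(1/\mu(A_s))\big\rfloor.$$
Then $\mathbb EM\le1+D(X\mid s)/\Delta$. Since $M$ takes positive integer values, $H(M)\le1+\log\mathbb EM$. Given $M=m$, the number of possible values of $s$ is bounded by (9). By Jensen's inequality,
$$H(s)\le1+\log\mathbb EM+\log\frac2\gamma+3\Delta+2\Delta\log\mathbb EM\le\log\frac1\gamma+5\Delta+3\Delta\log\mathbb EM.\qquad∎$$

### A5 Proof of Lemma 5

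Let $v=v_0,v_1,\dots,v_m$ be consecutive prefixes of the string of $i$, with $B_{v_m}=\{i\}$. The restriction of $\xi^i$ to $B_v\setminus\{i\}$ is $(Z_{v_1},\dots,Z_{v_m})$. Let $\nu$ be its conditional law.

Put $M_j=\widehat{f_{Y_{v_j}}}(i)$, regarded as a function of $Z_{v_1},\dots,Z_{v_j}$. It is the average of $\partial_if$ over the extensions of $Y_{v_j}$. Under the uniform law $\mu$, the sequence $(M_j)$ is therefore a martingale with $|M_j|\le1$. Let
$$V_j=\mathbb E_\mu\big[M_j^2\mid Z_{v_1},\dots,Z_{v_{j-1}}\big]\ \ge\ M_{j-1}^2.$$
By (1), under $\nu$ the conditional density of $Z_{v_j}$ is $M_j^2/V_j$. In particular, all the $M_j$ are nonzero $\nu$-almost surely, and
$$\mathbb E_\nu\big[M_j^{-2}\mid Z_{v_1},\dots,Z_{v_{j-1}}\big]\le1/V_j.\tag{10}$$

Relative entropy is bounded by the $\chi^2$ divergence. Also, $|M_j^2-M_{j-1}^2|\le2|M_j-M_{j-1}|$. Conditionally on the earlier draws, the relative entropy of the $j$-th draw is thus at most
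$$\frac{\operatorname{Var}_\mu(M_j^2)}{V_j^2}\le\frac{4(V_j-M_{j-1}^2)}{V_j^2}\le4\Big(\frac1{M_{j-1}^2}-\frac1{V_j}\Big).$$

Take expectations under $\nu$ and sum over $j$. By (10), the sum is bounded by a telescoping sum. The relative entropy of $\nu$ with respect to $\mu$ is therefore at most
$$4\big(M_0^{-2}-\mathbb E_\nu M_m^{-2}\big)\le4\Big(\frac1{1-\eta}-1\Big)\le8\eta.$$
Pinsker's inequality bounds the total variation distance by $2\sqrt\eta=e^{-2d}/8$. ∎
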